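\documentclass[prl,amssymb,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{Universal fluctuations of an elastic string relaxing in a
random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Langevin dynamics of an initially flat string of size
$L$ in a Gaussian random potential. In simulations the plateau of the
structure factor, which measures the growing length, fluctuates between
samples according to an exponential law that does not change with time.
We prove this law at any positive temperature and disorder strength.
The Fourier modes are independent and Gaussian up to an error
$(\log Lt)^{155}/\sqrt L$, hence until times exponential in a power of
$L$. The reason is a screening property: in a strip of width $W$, the
influence of distant sites decays exponentially over a length at most
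of order $W^{5/3}$, uniformly in time. We also show that the waiting
times are asymptotically first passage times of a Gaussian process, and
that the relation proposed between their distribution and that of the
plateau is only an inequality.
\end{abstract}

\maketitle

Domain walls in magnetic and ferroelectric films \cite{lemerle,tybell},
vortex lines in superconductors \cite{blatter} and charge density waves
\cite{gruner} can all be described as elastic objects pinned by
impurities. Their energy landscape has metastable states on every
scale. After a quench they equilibrate by thermal activation, one
length scale after another, and usually remain out of equilibrium for
the whole experiment. Each sample then has its own history, so a theory
of the relaxation must account for the fluctuations between samples as
well as for the averages.

For a string in a plane, the droplet picture \cite{huse,fisher}
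predicts equilibrium up to a length $L(t)\sim(\log t)^{1/\theta}$.
Kolton, Rosso and Giamarchi \cite{krg} measured this length from the
plateau of the structure factor at small wave vector. They observed a
non-algebraic growth. They also found that the plateau, divided by its
mean, has the cumulative distribution $1-e^{-x}$ at all times, in the
early power law regime as well as in the late logarithmic one. They
used this law to infer the distribution of waiting times, and left its
explanation open. Later work has focused on the growth law and on aging
\cite{monthus,iguain,noh}. The analysis of Ref.~\cite{noh} assumes that
segments of length $L(t)$ are independent, and independent Gaussian
modes are a familiar approximation for pinned interfaces
\cite{rambeau}. We know of no derivation of either property for the
relaxing string. The closest rigorous results that we know concern
ground states \cite{dehp} and pinning at zero temperature \cite{dds}.

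In this paper we prove the exponential law, with an error that depends
on time only through a power of $\log t$. The main step is to show that
disorder screens the influence of distant parts of the string, over a
length that is bounded in terms of the width alone. We combine this
with a logarithmic bound on the width. The argument gives the joint law
of the Fourier modes, and it also applies to the whole history of a
mode, which determines the waiting times. No scaling hypothesis is
used.

The string has $L$ sites, periodic boundary conditions and real
displacements $u_j(t)$, with $u_j(0)=0$. It evolves according to
\begin{equation}\label{eq:motion}
 \gamma\,du_j=[c\Delta u_j-U_j'(u_j)]\,dt+\sqrt{2\gamma T}\,dB_j ,
\end{equation}
where $\Delta u_j=u_{j+1}+u_{j-1}-2u_j$ and the $B_j$ are independent
Brownian motions. The random bond potential is $U_j=\varphi*\omega_j$,
where the $\omega_j$ are independent white noises on the real line. The
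function $\varphi$ is smooth, vanishes outside $[-r_0,r_0]$, and has
$\kappa=\int\varphi\neq0$. This is the model of Ref.~\cite{krg}, with a
stationary potential in place of the splines used there for the
numerics. Rescaling $u$, $t$ and $U$, we set $c=\gamma=T=1$, which only
changes $\varphi$. The symbols $\P$, $\E$ and
$\|X\|_p=(\E|X|^p)^{1/p}$ refer to disorder and noise together. The
letter $C$ denotes positive constants that depend only on $\varphi$ and
may change from line to line. For $q\in2\pi\mathbb{Z}/L$ we put
$u_q=\sum_ju_je^{-iqj}$ and
\begin{equation}
 s(q,t)=|u_q(t)|^2/L,\qquad S(q,t)=\E\,s(q,t).
\end{equation}
Thus $s$ refers to one sample and one thermal history. Its value at the
smallest $q>0$ is the plateau, and the growing length of the sample is
defined as $l\propto s^{1/(1+2\zeta)}$, with $\zeta=2/3$.

Without disorder the modes are independent Ornstein--Uhlenbeck
processes, and $s/S$ is exactly exponential. Disorder couples the modes
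nonlinearly. One can still expect a central limit theorem when $L$ is
so large that no information has crossed the sample. That argument
needs $L$ to exceed a power of $t$, so it says nothing about the
activated regime, where $t$ is exponentially large in a power of the
length.

We now state the results. Let $t\ge1$ and $\Lambda=\log(Lt)$, and
assume that $L\ge C$ and $L\ge\Lambda^{42}$. All wave vectors
$q,q_1,\dots,q_k$ lie in $(0,\pi)$.

(i) The correlations satisfy
\begin{equation}\label{eq:cov}
 |\E\,u_i(t)u_j(t)|\le C\Lambda^{48}e^{-|i-j|/(C\Lambda^{40})}
 +(Lt)^{-5},
\end{equation}
where $|i-j|$ is the distance on the ring, and
\begin{gather}
 \Lambda^{-1/2}/C\le S(q,t)\le C\Lambda^{88},\label{eq:S}\\
 |S(q,t)-S(0,t)|\le C\Lambda^{168}q^2 .\label{eq:flat}
\end{gather}
Hence there is a plateau for $q\ll\Lambda^{-85}$. Its height is at most
a power of $\Lambda$, which excludes an algebraic growth of $L(t)$.

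(ii) For distinct $q_1,\dots,q_k$ and any $x_1,\dots,x_k\ge0$,
\begin{multline}\label{eq:main}
 \Bigl|\,\P\Bigl[\frac{s(q_a,t)}{S(q_a,t)}\le x_a\ \text{for all }a
 \Bigr]-\prod_{a=1}^k(1-e^{-x_a})\Bigr|\\
 \le C\,k^{7/4}\Lambda^{155}L^{-1/2}.
\end{multline}
This is our main result. For fixed $k$ the error tends to zero
uniformly over $1\le t\le\exp(L^{1/400})$. In this range the growing
length therefore has the limiting law
$\P(l\le x\,\E l)=1-\exp(-\alpha x^{7/3})$, with
$\alpha=\Gamma(10/7)^{7/3}$, as found numerically in Ref.~\cite{krg}.

(iii) Let $\tau(z)$ be the first time at which $s(q,\cdot)$ reaches
$z^2$, where $z>0$. Let $G$ be the centered complex Gaussian process
whose real and imaginary parts have the same two-time covariances as
those of $u_q/\sqrt L$. Let $\tau_G(z)$ be the first time at which
$|G|\ge z$. With $\eta=L^{-1/8}$,
\begin{equation}\label{eq:wait}
\begin{split}
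 \P[\tau(z)\le t]&\le\P[\tau_G(z-\eta)\le t]+C\Lambda^{156}\eta,\\
 \P[\tau(z)\le t]&\ge\P[\tau_G(z+\eta)\le t]-C\Lambda^{156}\eta .
\end{split}
\end{equation}
Moreover
\begin{equation}\label{eq:tail}
 \P[\tau(z)>t]\le\exp\bigl(-t\,e^{-Cz^2\sqrt\Lambda}/C\bigr)
 +(Lt)^{-5}.
\end{equation}

The proofs use three standard facts. The first is the no-passing rule
\cite{middleton}. Take two strings $u,v$ with the same potential and
noise, possibly with extra forces and with reflecting walls at each
site. If the initial values, boundary values, forces, lower walls and
upper walls of $u$ are all at most those of $v$, then $u\le v$ at all
times. This follows from Gronwall's lemma for $\sum_j(u_j-v_j)_+^2$.
The walls cannot increase this sum, because where $u_j>v_j$ the first
string is off its lower wall and the second is off its upper wall.

The second fact is the statistical tilt symmetry \cite{schulz}. For any
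deterministic $h$, the potentials $U_j(\cdot+h_j)$ have the same law as
the $U_j$. So do the potentials $U_j(-\,\cdot)$.

The third concerns Gaussian measures \cite{bogachev}. Shifting
$\omega_j$ by a function $\psi_j$ adds $\varphi*\psi_j$ to $U_j$. Call
$\P_\psi$ the shifted law, and put $\|\psi\|^2=\sum_j\int\psi_j^2$. By
the Cameron--Martin formula, any event $A$ satisfies
\begin{gather}
 |\P_\psi(A)-\P(A)|\le\|\psi\|/2,\label{eq:tv}\\
 \P(A)\ge e^{-\|\psi\|^2}\P_\psi(A)^2 .\label{eq:cm}
\end{gather}
Also, a functional that changes by at most $D\|\psi\|$ under every
shift exceeds its mean by $x$ with probability at most $e^{-x^2/2D^2}$.

We begin with screening. Put reflecting walls at $\pm W$, with $W\ge1$.
Let $u^{+,n}$ and $u^{-,n}$ be the strings on the sites $|j|<n$ that
start from zero, with both ends $j=\pm n$ held at $+W$ and at $-W$,
respectively. They depend only on the potentials and noises at $|j|<n$.
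Any longer string with the same walls and initial condition lies between
them, whatever happens at $|j|\ge n$. The influence of these distant
sites is thus controlled by
\begin{equation}
 d_n=\E\,[u_0^{+,n}(t)-u_0^{-,n}(t)],
\end{equation}
which is nonincreasing in $n$. We claim that there is an integer
$r\le CW^{5/3}$ such that, for all $t\ge0$ and $n\ge1$,
\begin{equation}\label{eq:screen}
 d_n\le4W\,2^{-n/r}.
\end{equation}
The idea is to trade the difference in boundary conditions for a small
force in an outer layer, and then to hide this force in the disorder.
Shifts of the disorder in an annulus were used in a related way for the
equilibrium random field Ising model \cite{ap}.

Let $h_j=2W[(|j|-n)_+/r]^2$. The string $v=u^{+,n+r}-h$ moves in the
potentials $U_j(\cdot+h_j)$, under the extra force $f_j=\Delta h_j$.
This force vanishes for $|j|<n$, and lies in $[0,4W/r^2]$ on the $2r$
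sites $n\le|j|<n+r$. The ends of $v$ are at $-W$, its walls are at
$\pm W-h_j$, and it starts from $-h$. Since $h\ge0$, moving the walls
back to $\pm W$ and the initial condition back to zero can only raise
$v$. Write $u_0^{-,n+r}(t)=\Psi[U,B]$. As $h_0=0$, we have shown that
\begin{equation}\label{eq:trade}
 u_0^{+,n+r}(t)\le\Psi[\hat U,B],\quad
 \hat U_j(x)=U_j(x+h_j)-f_jx .
\end{equation}
The functional $\Psi$ only involves the pinning forces on $[-W,W]$. On
this interval the term $-f_jx$ is produced, up to a constant, by the
shift
\begin{equation}
 \psi_j(x)=-\frac{f_jx}{\kappa}\,\mathbf{1}_{|x|\le W+r_0},\qquad
 \|\psi\|^2\le\frac{CW^5}{r^3}.
\end{equation}
Choose $r\le CW^{5/3}$ so that $\|\psi\|\le1$. Now condition on the
noise and on the potentials at $|j|<n$, which are the same in $U$ and
$\hat U$. Whatever the other potentials are, $\Psi$ lies in the interval
$[u_0^{-,n}(t),u_0^{+,n}(t)]$, and this interval is fixed by the
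conditioning. By tilt symmetry and (\ref{eq:tv}), the conditional means
of $\Psi[\hat U,B]$ and $\Psi[U,B]$ differ by at most half its length.
Averaging and using (\ref{eq:trade}) gives $d_{n+r}\le d_n/2$. Since
$d_1\le2W$, this proves (\ref{eq:screen}).

We next show that $W$ can be taken to be a power of $\Lambda$. Let $b$
be a large power of $2$, let $W=b^{24}$, and suppose that $L>2b^{30}$.
For the original string without walls, put
$u^*=\max_j\max_{t'\le t}|u_j(t')|$. The claim is that, for $t\ge1$,
\begin{equation}\label{eq:confine}
 \P(u^*\ge W)\le CLt\,e^{-b/C}.
\end{equation}
As in proofs of pinning \cite{dds}, we hold the string from above by
comparison. Here the comparison strings fluctuate thermally, but are
stuck behind a free energy barrier. Set
\begin{equation}
 w=b^7,\ \ \ell=b^9,\ \ N=b^{30},\ \ H=\tfrac14b^{23},\ \
 \epsilon=b^{-6}.
\end{equation}
Consider configurations $v_j$, $|j|<N$, with $v_{\pm N}=0$ and energy
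$\mathcal H=\frac12\sum_j(v_{j+1}-v_j)^2+\sum_{|j|<N}U_j(v_j)$. Let
$\nu$ be the probability measure proportional to
$e^{-\mathcal H+2\epsilon v_0}$ on the box $|v_0|\le w$, $|v_j|\le H$.
Let $\mathcal K$ be the set where $v_0\ge w-1$ or some $v_j\ge H-1$. We
call the potential a \emph{trap} if $\nu(\mathcal K)\le e^{-b}$. This
property depends only on the potential in $[-H,H]$. We first prove that
it has probability at least $1/C$.

Let $I$ be one of the intervals $I_-=[-w,-w+1]$, $I_+=[w-1,w]$ and
$I_0=[-w,w]$. Let $Z_I[U]$ be the integral of $e^{-\mathcal H}$ over all
$v$ with $v_0\in I$, and let $\mu_I$ be the corresponding Gibbs measure.
We bound its wandering by adapting the method of Ref.~\cite{dehp}. For
$0<j<m\le N$ put $D_{jm}=v_j-(1-j/m)v_0-(j/m)v_m$. Let $h$ now be the
tent function that vanishes outside $(0,m)$ and solves
$-\Delta h=f\delta_j$ inside. The change of variables $v\to v+h$ gives
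\begin{equation}
 \int e^{fD_{jm}}d\mu_I
 =e^{f^2j(m-j)/2m}\,\frac{Z_I[U(\cdot+h)]}{Z_I[U]} .
\end{equation}
Condition on the potentials outside $(0,m)$. The logarithms of the two
partition functions then have the same law, and each changes by at most
$C\sqrt m\,\|\psi\|$ under a shift of the remaining potentials. With
$\lambda=\log b$, their difference is therefore at most
$\lambda^2\sqrt m$, except with probability $2e^{-\lambda^4/C}$. Taking
$f=\pm4\lambda m^{-1/4}$ and using Markov's inequality, we get
\begin{equation}\label{eq:wander}
 \mu_I\bigl(|D_{jm}|\ge\lambda m^{3/4}\bigr)\le2e^{-\lambda^2\sqrt m}.
\end{equation}
By a union bound, this holds for all $j$, $m$ and $I$, on both sides of
the origin, on an event $\mathcal R$ whose probability tends to one as
$b\to\infty$. On $\mathcal R$, the case $m=N$ gives
\begin{equation}\label{eq:tube}
 \mu_{I_0}\bigl(\max_j|v_j|\ge H-1\bigr)\le e^{-b^2}.
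\end{equation}
Next, the slopes $(v_m-v_0)/m$ at $m$ and at $2m$ differ by
$D_{m,2m}/m$, and the slope at $N$ is at most $w/N$ in modulus. Summing
over $m=\ell,2\ell,\dots,N/2$ and adding $D_{j\ell}$, we find that on
$\mathcal R$
\begin{equation}\label{eq:local}
 \max_{1\le j\le\ell}|v_j-v_0|\le12\lambda\ell^{3/4}+w\ell/N\le w/2,
\end{equation}
except on a set of $\mu_{I_\pm}$ measure at most $e^{-b^2}$.

The first $\ell$ sites thus lie on opposite sides of zero under
$\mu_{I_-}$ and $\mu_{I_+}$. We create a barrier by favoring one side,
in the spirit of Ref.~\cite{wehr}. For $1\le j\le\ell$ take
$\psi_j=-(6b^{-8}/\kappa)\mathbf{1}_{[-2w,0]}$, so that
$\|\psi\|^2=72/\kappa^2$. This shift lowers $U_j$ by $6b^{-8}$ on
$[-2w+r_0,-r_0]$, leaves it unchanged above $r_0$, and changes it by at
most $Cb^{-8}$ anywhere. On $\mathcal R$, by (\ref{eq:local}), it
multiplies $Z_{I_-}$ by at least $e^{6b}/2$, and $Z_{I_+}$ by at most
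$1+e^{Cb-b^2}\le2$. Before the shift, $Z_{I_-}\ge Z_{I_+}$ with
probability at least $1/2$, by reflection symmetry. Hence the event
\begin{equation}
 \mathcal E=\{Z_{I_+}\le4e^{-6b}Z_{I_-}\}
\end{equation}
has $\P_\psi(\mathcal E)\ge1/3$. By (\ref{eq:cm}),
$\P(\mathcal E\cap\mathcal R)\ge e^{-72/\kappa^2}/10$ for large $b$. On
$\mathcal E\cap\mathcal R$, Eq.~(\ref{eq:tube}) shows that
$\mu_{I_0}(\mathcal K)\le5e^{-6b}$ and that the box has $\mu_{I_0}$
measure at least $1/2$. The factor $e^{2\epsilon v_0}$ varies in the box
by a factor at most $e^{4b}$. Therefore
$\nu(\mathcal K)\le10e^{-2b}\le e^{-b}$, and the potential is a trap.

Given a trap, let $v$ follow the Langevin dynamics with an extra force
$2\epsilon$ at site $0$, reflected at the faces of the box and started
from $\nu$. This process is stationary and reversible. Let $\chi$ be a
smooth step that rises from $0$ to $1$ in the last unit interval below
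the upper wall of site $j$, with zero slope at both ends. Subtracting
It\^o's formulas for the process and for its time reversal gives
\cite{lz}
\begin{equation}
 2\chi(v_j(t'))-2\chi(v_j(0))=M_{t'}-\hat M_t+\hat M_{t-t'} .
\end{equation}
Here $M$ and $\hat M$ are forward and backward martingales, with
variance at most $Ct\,\nu(\mathcal K)$ at time $t$. By Doob's
inequality and a sum over $j$, the probability that $v$ touches an upper
wall before time $t$ is at most $CNte^{-b}$.

Now fix a site of the ring and call it $0$. Consider the $b$ profiles
$h^a_j=(3a-2)H+\epsilon|j|$, with $a=1,\dots,b$ and $|j|\le N$. The
tubes of half-width $H$ around them are separated by gaps $H>2r_0$. The
potentials $U_j(\cdot+h^a_j)$, restricted to $[-H,H]$, are therefore
independent for different $a$. One of them is a trap, except with
probability $e^{-b/C}$. Run $v$ in the first such trap, with the same
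noise as $u$. Since $\Delta h^a=2\epsilon\delta_0$, the string $h^a+v$
obeys (\ref{eq:motion}) in the original potential, with additional
upward pushes only, as long as $v$ touches no upper wall. It starts at
or above zero, its ends are above $\epsilon N=W$, and its center stays
below $3bH=3W/4$. Suppose that $v$ touches no upper wall before $t$. By
the no-passing rule, $u_0\le3W/4$ until $t$ or until $\max_ju_j$ first
reaches $W$. If this construction succeeds at all $L$ sites, then
$\max_ju_j$ cannot reach $W$ by time $t$. A union bound and the symmetry
$u\to-u$ prove (\ref{eq:confine}).

We can now replace the string by a field with finite range of
dependence. Let $u^W$ be the periodic string reflected at $\pm W$. It
coincides with $u$ up to time $t$ when $u^*<W$. To control the opposite
case, let $K_0=\max_j\sup_x|U_j'(x)|/\sqrt{1+|x|}$. Stationarity and
Gaussian tails give $\|K_0\|_8\le CL^{1/8}$. Since the heat kernel
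contracts the supremum norm, (\ref{eq:motion}) gives
$u^*\le Ct\max_{j,t'\le t}|B_j(t')|+tK_0\sqrt{1+u^*}$, and hence
\begin{equation}\label{eq:moment}
 \|u^*\|_4\le CLt^2 .
\end{equation}
Let $y_j$ be the half-sum of the central values of the strings
$u^{+,n}$ and $u^{-,n}$ built around site $j$, with $n=b^{41}$. The
field $y$ is translation invariant, bounded by $W$, and centered by the
symmetry $u\to-u$. Each $y_j$ depends only on the potentials and noises
at distance less than $n$ from $j$, and $\E|u^W_j-y_j|\le d_n/2$. As
$r\le Cb^{40}$, Eqs.~(\ref{eq:screen}), (\ref{eq:confine}) and
(\ref{eq:moment}) give, at every time $t'\le t$,
\begin{equation}\label{eq:approx}
 \|u_j-u_j^W\|_2+\|u^W_j-y_j\|_2\le(Lt)^Ce^{-b/C}.
\end{equation}
From now on $b$ is a power of $2$ between $C_0\Lambda$ and
$2C_0\Lambda$. By taking the constant $C_0$ large, we make the right
sides of (\ref{eq:confine}) and (\ref{eq:approx}) smaller than
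$(Lt)^{-P}$, for any fixed $P\ge20$ that we wish. The assumption
$L\ge\Lambda^{42}$ ensures that $L\gg n\gg N$.

To obtain (\ref{eq:cov}) for $i\ne j$, form the same half-sums around
$i$ and $j$ with $n$ replaced by $n'=\lceil|i-j|/2\rceil$. They are
independent and centered, so $|\E\,u^W_iu^W_j|\le Wd_{n'}$. For $i=j$
the bound $W^2$ suffices. Equations (\ref{eq:screen}),
(\ref{eq:moment}) and (\ref{eq:approx}) then give (\ref{eq:cov}).
Inserting it in $S(q,t)=\sum_j\E(u_0u_j)\cos qj$ gives the upper bound
in (\ref{eq:S}) and, since $q\ge2\pi/L$, also (\ref{eq:flat}).

The lower bound on $S$ comes from the thermal noise. By Gaussian
concentration, $|U_j''|\le K=C\sqrt\Lambda$ on $[-W,W]$ for all $j$,
except with probability $(Lt)^{-6}$. Assume this, and extend each $U_j'$
by constants outside the strip. The drift is then Lipschitz with
constant $K+4$ in the Euclidean norm, and the string is unchanged if
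$u^*<W$. Take the unit vector $\rho_j=\sqrt{2/L}\cos qj$, so that
$s\ge(\rho\cdot u)^2/2$. Consider a time interval of length
$\delta=1/[10(K+4)]$ ending at $t'\in[1,t]$. Let $\xi$ be the increment
of $\rho\cdot B$ from the start of this interval, and $\xi^*$ the
maximum of $|\xi|$ on it. Reversing the sign of $\xi$ produces a second
solution $\tilde u$ with the same law, given the past and the disorder.
Gronwall's lemma gives $|u-\tilde u|\le2\sqrt2\,e^{1/10}\xi^*$ on the
interval, so
\begin{equation}
 |\rho\cdot(u-\tilde u)(t')|\ge2\sqrt2\,\bigl(|\xi(\delta)|-\xi^*/8\bigr).
\end{equation}
If $|\xi(\delta)|\ge\max(2z,\xi^*/4)$, one of the two strings has
$s\ge z^2$. For this it is enough that
$|\xi(\delta)|\ge\max(2z,\sqrt\delta)$ and that the Brownian bridge of
$\xi$, which is independent of $\xi(\delta)$, stays below $3\sqrt\delta$
in modulus. Thus, for the modified string,
\begin{equation}\label{eq:kick}
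 \P\bigl[s(q,t')\ge z^2\bigm|\text{past},U\bigr]
 \ge e^{-Cz^2\sqrt\Lambda}/C .
\end{equation}
The events that we discarded have total probability at most
$(Lt)^{-5}$. Taking $t'=t$ and $z^2=\Lambda^{-1/2}$ completes the proof
of (i). Applying (\ref{eq:kick}) successively at
$t'=1,2,\dots,\lfloor t\rfloor$ proves (\ref{eq:tail}).

We turn to (ii). We use Theorem 2.1 of Ref.~\cite{fang}, in the
following special case. Suppose that each site of the ring carries
independent data, and that $Y_j\in\mathbb{R}^d$ is a centered function
of the data within distance $n$ of $j$, with $|Y_j|\le\beta$. If
$\sum_jY_j$ has identity covariance, then the probability that it lies
in any given convex set differs from the standard Gaussian one by at
most $Cd^{1/4}L\beta^3n^2$.

Let $S_y$ be the structure factor of $y(t)$. By (\ref{eq:approx}) and
Parseval's identity, $|\sqrt{S_y}-\sqrt S|\le L^{-9}$, so
$S_y\ge\Lambda^{-1/2}/C$. Take $d=2k$, and let $Y_j$ have the components
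\begin{equation}
 \sqrt{\frac{2}{LS_y(q_a)}}\;y_j(t)\,(\cos q_aj,\ \sin q_aj),
 \quad a=1,\dots,k .
\end{equation}
The covariance matrix of $y(t)$ is a symmetric circulant, so
$\sum_jY_j$ has identity covariance. We can take
$\beta=CW\Lambda^{1/4}\sqrt{k/L}$, and the error is at most
\begin{equation}\label{eq:error}
 Ck^{7/4}W^3n^2\Lambda^{3/4}L^{-1/2}\le Ck^{7/4}\Lambda^{155}L^{-1/2}.
\end{equation}
Form the same sum with $u$ and $S$ in place of $y$ and $S_y$. The event
in (\ref{eq:main}) says that this vector lies in a product of discs of
radii $\sqrt{2x_a}$. This set is convex, and its Gaussian measure is
$\prod_a(1-e^{-x_a})$. By (\ref{eq:approx}) and (\ref{eq:S}) the two
vectors differ by at most $L^{-4}$, except with probability $L^{-8}$.
Changing the radii by $L^{-4}$ changes the Gaussian measure by at most
$kL^{-4}$. This proves (\ref{eq:main}).

It remains to prove (\ref{eq:wait}), which compares the maxima of
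$|u_q|/\sqrt L$ and of $|G|$ over $[0,t]$. We follow the interpolation
method of Refs.~\cite{rollin,cck}. By (\ref{eq:motion}) and
(\ref{eq:moment}), the increments of $u_q/\sqrt L$ between two times
$t',t''\le t$ have fourth moment at most $(Lt)^C|t'-t''|^2$. The same
then holds for $G$. By Kolmogorov's continuity estimate, we may replace
the modulus by real projections and restrict to a grid of $p\le(Lt)^C$
pairs of a time and a direction. This changes each maximum by at most
$\eta/10$, except with probability $\eta$. The bound on $p$ does not
depend on $b$, so we can choose $P$ large enough that (\ref{eq:approx})
allows us to replace $u$ by $y$ on the whole grid, at the same cost. We
make the same replacement in the Gaussian vector, coupling its two
versions with the joint covariance of $u$ and $y$.

We are left with a sum $Y=\sum_jY_j\in\mathbb{R}^p$, whose terms are
centered, have range $n$ as before, and have components bounded by
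$\beta=W/\sqrt L$. Let $Y^G$ be an independent centered Gaussian vector
with the same covariance. Put
\begin{equation}
 F(Y)=\chi\Bigl(\Theta^{-1}\log\sum_{a=1}^pe^{\Theta Y^{(a)}}\Bigr),
 \quad\Theta=\frac{10\log p}{\eta},
\end{equation}
where $\chi$ is now a smooth step of width $\eta/10$, placed anywhere.
Its argument is within $\eta/10$ of $\max_aY^{(a)}$. Differentiation
shows that the absolute values of all the third derivatives of $F$ sum
to at most $M_3=C\Lambda^2\eta^{-3}$ at every point. Let
$X=\sqrt\sigma\,Y+\sqrt{1-\sigma}\,Y^G$ for $0<\sigma<1$. Let $V_j$ and
$V_j'$ be the sums of the $Y_i$ over $|i-j|<2n$ and over $|i-j|<4n$.
Gaussian integration by parts gives
\begin{multline}
 2\frac{d}{d\sigma}\E F(X)=\sum_j\Bigl(\sigma^{-1/2}\,
 \E[Y_j\cdot\nabla F(X)]\\
 -\E[Y_j\otimes V_j]:\E\nabla^2F(X)\Bigr).
\end{multline}
Expand $\nabla F$ to first order around $X-\sqrt\sigma V_j$. This point
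is independent of $Y_j$, so the zeroth order term has mean zero. Then
move the argument of both Hessians to $X-\sqrt\sigma V_j'$, which is
independent of $(Y_j,V_j)$. The two Hessian terms cancel, and the
remainders are at most $CM_3n^2\beta^3$ for each $j$. Hence
\begin{equation}
 |\E F(Y)-\E F(Y^G)|\le CLM_3n^2\beta^3\le C\Lambda^{156}\eta .
\end{equation}
The shifts of the level $z$ add up to less than $\eta$, and
(\ref{eq:wait}) follows.

In Ref.~\cite{krg} the plateau was treated as an increasing function of
time, which amounts to setting $\P[\tau(z)>t]=\P[s(q,t)<z^2]$. In
general the left side is only bounded by the right side, and the two can
be very different. Fix $z$ and let $t\to\infty$ with
$\Lambda^{500}\le L\le t$. By (\ref{eq:tail}) the left side is
$O(t^{-5})$. By (\ref{eq:S}) and (\ref{eq:main}) the right side is at
least of order $(\log t)^{-88}$. Equation (\ref{eq:wait}) replaces this
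relation, and it also covers the scaling window $z^2\sim S(q,t)$. It
shows that the waiting times are determined by the two-time covariance
of the mode.

These results explain why the data collapse of Ref.~\cite{krg} survives
the crossover between the two growth regimes. The exponential law
follows from screening and holds whatever the growth law is, so it
carries no information on the barriers. Our exponents are far from
optimal, and the error bounds are not numerically useful at the
simulated sizes. We have not determined $\theta$ or the two-time
covariance, and (\ref{eq:S}) bounds the growth of the plateau only from
above. Most of the loss is in the bound on the width. If one inserts the
expected scaling $W\sim L(t)^{2/3}$, the screening length in
(\ref{eq:screen}) becomes $L(t)^{10/9}$. Whether (\ref{eq:main}) holds
with a small error as soon as $L\gg L(t)$ remains open.

\end{document}
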